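# Volatility of volatility estimation: central limit theorems and optimal rates on arbitrary sampling grids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an estimator of the integrated volatility of volatility that satisfies a feasible central limit theorem along every sequence of deterministic grids whose mesh $\rho(n)$ tends to zero, with or without microstructure noise. Its standard error has the order of an explicit functional $R$ of the grid and the noise level. We prove that $R$ is the minimax rate on each individual grid, up to constants that do not depend on the grid. Without noise, $R$ is at most of order $\rho(n)^{1/4}$, the order stated by Toscano, Livieri, Mancino and Marmi, and can be as small as $\rho(n)^{3/2}$. We also find the minimax rate on each grid when the volatility of volatility is merely bounded. Finally, for arbitrary stopping times we show that the order $\rho(n)^{1/4}$ is attainable and cannot be replaced by $R$.

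**Keywords:** volatility of volatility, irregular sampling, central limit theorem, minimax rate, microstructure noise.

**JEL Classification:** C14, C58.

## 1 Introduction

The volatility of volatility measures the fluctuations of a process that is itself unobserved, and it is much harder to estimate than the volatility. For $n$ equally spaced prices, Hoffmann (2002) identified the optimal error order $n^{-1/4}$ in a parametric model. Barndorff-Nielsen and Veraart (2013) proposed a non-parametric estimator built from spot volatility estimates. Central limit theorems with error $n^{-1/4}$ are due to Vetter (2015) and Aït-Sahalia and Jacod (2014). Li, Liu and Zhang (2022) allow for noise and jumps and obtain $n^{-1/8}$. Stoltenberg, Mykland and Zhang (2022) give a general limit theory for second-difference estimators on blocks of equal length. Liu (2026) determines the minimax rates on regular grids under jumps of infinite variation.

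Trades, however, come in bursts and are separated by pauses. The Fourier method of Malliavin and Mancino (2009) is defined on any grid, and Sanfelici, Curato and Mancino (2015) applied it to the volatility of volatility. The closest earlier result is Theorem 3.1 of Toscano, Livieri, Mancino and Marmi (2022), hereafter TLMM. It states a central limit theorem for a bias-corrected Fourier estimator without noise, with an error of order $\rho(n)^{1/4}$, where $\rho(n)$ is the longest time between observations. Its proof is written for regular grids, and its rate depends on the worst gap alone. To our knowledge, the best rate on a general grid has not been determined.

In this paper we determine it, for every grid and every noise level. We coarsen the grid three times by an explicit rule, and show that the minimax squared error is of the order of the sum of the cubed lengths of the resulting cells. An estimator attaining this rate is asymptotically normal after studentization, under the model assumptions of TLMM and with no condition on the grids other than $\rho(n)\to0$. For example, a pause of length $n^{-1/6}$ in a regular grid leaves the error at $n^{-1/4}$, whereas $\rho(n)^{1/4}=n^{-1/24}$.

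We then examine the two remaining hypotheses. If all time regularity of the volatility of volatility is dropped, the minimax squared error becomes the sum of the squared cell lengths after two coarsenings. If the observation times may be arbitrary stopping times, the mesh is again the relevant quantity.

Several ingredients are borrowed. Averaging before differencing is the pre-averaging idea of Jacod et al. (2009). The two-scale sum (6) goes back to Zhou (1996), and its insensitivity to irregular times was observed by Mykland, Zhang and Chen (2019). Windows that balance length against the number of observations are familiar from regression with degenerate design (Gaïffas, 2005). Revealing latent values at block boundaries is a device of Gloter and Jacod (2001).

Section 2 defines the estimators and Section 3 states the results. Section 4 evaluates the rates for several sampling schemes, and Section 5 concludes. Appendix A contains the proofs, and Appendix B the deterministic lemmas they use.

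## 2 Volatility of volatility estimators: definition and assumptions

Let $W=(W^1,\dots,W^d)$, $d\ge3$, be a Brownian motion on $(\Omega,(\mathcal F_t)_{t\in[0,1]},P)$.

**(A.I)** The log-price $p$ and the variance $v=\sigma^2$ satisfy
$$dp=b\,dt+\sigma\,dW^1,\qquad dv=\beta\,dt+\boldsymbol\gamma\cdot dW.$$

**(A.II)** The processes $b,\beta,\boldsymbol\gamma$ are continuous and adapted, and $\sigma>0$.

**(A.III)** The process $\boldsymbol\gamma$ is an Itô process driven by $W$, with continuous adapted coefficients. With $\gamma=|\boldsymbol\gamma|$, we write $d\gamma^2=\alpha\,dt+\boldsymbol\xi\cdot dW$.

**(A.IV)** On a deterministic grid $\mathcal T=\{0=t_0<\dots<t_n=1\}$ with mesh $\rho(n)$ we observe $Y(t_i)=p(t_i)+\omega\varepsilon_i$. The scale $\omega\in[0,1]$ is known and may depend on $n$. The $\varepsilon_i$ are i.i.d. and independent of $\mathcal F_1$. Their law is fixed and unknown, with mean zero, positive variance and all moments finite.

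The setting of TLMM corresponds to $\omega=0$ and $\boldsymbol\gamma=\gamma\,(\varrho,\sqrt{1-\varrho^2},0,\dots,0)$ with a constant correlation $\varrho$. Noise of fixed unknown variance corresponds to $\omega=1$. The target is
$$\Theta=\int_0^1\gamma^2(t)\,dt.$$

For the risk bounds, let $\mathcal C_0(L)$ be the class of models (A.I) with progressively measurable coefficients such that $|b|,|\beta|,\gamma\le L$ and $L^{-1}\le v\le L$. Let $\mathcal C_1(L)$ be the subclass in which $\boldsymbol\gamma$ is an Itô process with coefficients bounded by $L$.

**Coarsening a grid.** We identify a grid with its family of intervals $(s,t]$. A *window* is a run $u_0<\dots<u_N$ of consecutive grid points. Put
$$H=\sum_m m^2d_m^2,\qquad d_m=u_{N-4m}-u_{4m}. \tag{1}$$
Here and below, $m$ runs over those of $1,2,4,8,\dots$ for which $8m<N$. For $a>0$, call the window *$a$-resolving* if $H\ge a^2$. This property is preserved when the window is enlarged.

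Starting from $0$, cut off successively the shortest $a$-resolving windows, called *cores*. Append what remains at the end to the last core. The resulting *cells* form the grid $\Phi_a\mathcal T$. If there is no core, set $\Phi_a\mathcal T=\{0,1\}$. Also set $\Phi_0\mathcal T=\mathcal T$. Define
$$\mathcal T_1=\Phi_{\omega^2}\mathcal T,\qquad \mathcal T_2=\Phi_1\mathcal T_1,\qquad \mathcal T_3=\Phi_1\mathcal T_2 .$$
Their cells are denoted by $I,J,K$ and their meshes by $\rho_1,\rho_2,\rho_3$. The two rates of the paper are
$$R=\Big(\sum_{K\in\mathcal T_3}|K|^3\Big)^{1/2},\qquad \bar R=\Big(\sum_{J\in\mathcal T_2}|J|^2\Big)^{1/2}. \tag{2}$$
We show after Lemma 7.1 that, with an absolute constant $C$,
$$\max\big(n^{-1},\omega n^{-1/2}\big)^{1/4}\ \le\ R,\ \bar R\ \le\ C\big(\rho(n)+\omega\sqrt{\rho(n)}\big)^{1/4}. \tag{3}$$

**Local statistics.** Take a core $u_0<\dots<u_N$. Suppose that each $I_k=(u_{k-1},u_k]$ carries a number $x_k$ and a probability measure $\pi_k$ on $I_k$. With $k^*=N+1-k$, put
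$$A_m=\frac1{2m}\sum_{k=2m+1}^{4m}(x_{k^*}-x_k),\qquad
B_m=\begin{cases}(2m)^{-1/2}(x_{4m+1}-x_{4m})&\text{at the first level},\\[2pt] \dfrac1{2m}\displaystyle\sum_{k=2m+1}^{4m}(-1)^k(x_{k^*}-x_k)&\text{at the second level}.\end{cases}$$
Let $\phi_m(t)$ and $\psi_m(t)$ be the values of $A_m$ and $B_m$ when each $x_k$ is replaced by $\pi_k([t,1])$. Put
$$\lambda_m=\int(\phi_m^2-\psi_m^2)\,dt,\qquad \Lambda=\sum_m m^2\lambda_m^2,\qquad \theta_m=m^2\lambda_m/\Lambda .$$
The output of the cell consists of a number and a probability measure (see Lemma 7.2):
$$\sum_m\theta_m(A_m^2-B_m^2),\qquad \pi(dt)=\sum_m\theta_m(\phi_m^2-\psi_m^2)\,dt. \tag{4}$$

- At the *first level*, $a=\omega^2$, $x_k=Y(u_k)$, and $\pi_k$ is the unit mass at $u_k$. The output on $I\in\mathcal T_1$ is written $(\hat v_I,\pi_I)$. If $\omega=0$, then $\hat v_I$ is the squared return over $I$ divided by $|I|$, and $\pi_I$ is uniform on $I$.
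- At the *second level*, $a=1$ and the inputs are the pairs $(\hat v_I,\pi_I)$. The output on $J\in\mathcal T_2$ is written $(z_J,\pi_J)$.

**The estimators.** In each $K\in\mathcal T_3$, select the first $n_K=\lceil1/|K|\rceil$ cells $J$. There are enough of them by Lemma 7.1(i). Let $\bar z_K$ and $\pi_K$ be the averages of the selected $z_J$ and $\pi_J$, and let $\bar t_K$ be the mean of $\pi_K$. Let $w_K$ be the length of the set of times in $[0,1]$ that are closer to $\bar t_K$ than to any other $\bar t_{K'}$. Our estimator is
$$\widehat\Theta=\sum_K w_K\bar z_K=\sum_J w_Jz_J, \tag{5}$$
where $w_J=w_K/n_K$ for a selected $J\subset K$, and $w_J=0$ otherwise. If the third coarsening finds no core, then $R=1$ and we set $\widehat\Theta=0$. We also put
$$\Pi=\sum_Kw_K\pi_K,\qquad G(t)=t-\Pi([0,t]).$$

For numbers $y_1,\dots,y_N$, define
$$\mathrm{TS}(y)=\sum_{k=3}^N\big[(y_k-y_{k-2})^2-(y_k-y_{k-1})^2\big]. \tag{6}$$
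Our second estimator is $\overline\Theta=\mathrm{TS}\big((\bar v_J)_{J\in\mathcal T_2}\big)$, where $\bar v_J$ is the average of all $\hat v_I$ with $I\subset J$. It is set to $0$ if $\mathcal T_2$ has fewer than three cells.

## 3 Central limit theorems and optimal rates

Stable convergence refers to $\mathcal F_1$, and each limit is independent of $\mathcal F_1$. We write $R_n$ for the value of (2) on the $n$-th grid.

**Theorem 3.1.** *Assume (A.I)–(A.IV). Take any sequence of grids with $\rho(n)\to0$ and any noise scales $\omega_n\in[0,1]$. Put*
$$V_n=\sum_Jw_J^2\tau_J+\int_0^1G^2(t)\,|\boldsymbol\xi(t)|^2dt,$$
*where $\tau_J$, defined in Section 6.1, is the variance of $z_J$ with the coefficients frozen at the start of $J$. Then $V_n/R_n^2$ and $R_n^2/V_n$ are bounded in probability, and*
$$\frac{\widehat\Theta-\Theta}{\sqrt{V_n}}\longrightarrow\mathcal N(0,1)\quad\text{stably in law}.$$

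**Remark 3.2.** For $\omega=0$, (3) gives $R_n\le C\rho(n)^{1/4}$, and Section 4 shows that $R_n$ is often much smaller. On a regular grid the order is the known one, and we do not claim a smaller variance.

The proof in TLMM works on $[0,2\pi]$ and reduces to the case $v(0)=v(2\pi)$. This reduction is not harmless. Integration by parts gives ${\rm i}k\,c_k(v)=c_k(dv)-c_0(dv)$ for the Fourier coefficients. Hence, even with exact coefficients, the Fejér mean used there converges to $(2\pi)^{-1}\{\int\gamma^2dt+(v(2\pi)-v(0))^2\}$. We need no boundary condition, and we use no result of TLMM.

To estimate $V_n$, let $h=\sqrt{\rho_3}$. Apply (6) to the $\bar z_K$ of the cells that meet $[t-h,t+h]$, and divide by the total length of these cells. Let $\hat\xi^2(t)$ be the positive part of the result, and put
$$\widehat V_n=\sum_K\sum_{J\subset K}w_J^2(z_J-\bar z_K)^2+\int_0^1G^2(t)\,\hat\xi^2(t)\,dt .$$

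**Proposition 3.3.** *Under the assumptions of Theorem 3.1, $\widehat V_n/V_n\to1$ in probability.*

**Theorem 3.4.** *Under the assumptions of Theorem 3.1,*
$$\frac{\widehat\Theta-\Theta}{\sqrt{\widehat V_n}}\longrightarrow\mathcal N(0,1)\quad\text{stably in law}.$$
*This remains true when a piecewise constant process with finitely many jumps is added to $p$, provided that each $z_J$, $J\subset K$, is replaced by $0$ when $|z_J|>|K|^{-1/4}$.*

By conditioning, these results extend to random grids that are independent of $\mathcal F_1$ and the noise, if their mesh tends to zero in probability. The next theorem is non-asymptotic.

**Theorem 3.5.** *(a) For every grid and every $\omega\in[0,1]$,*
$$\sup_{\mathcal C_1(L)}E(\widehat\Theta-\Theta)^2\le CR^2,\qquad \sup_{\mathcal C_0(L)}E(\overline\Theta-\Theta)^2\le C\bar R^2,$$
*where $C$ depends only on $L$, $d$ and the law of the noise.*

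*(b) Let the noise be standard Gaussian. There are absolute constants $L_0,c_0>0$ and a single model $P^*\in\mathcal C_1(L_0)$, satisfying (A.I)–(A.III), with the following property. For every grid, every $\omega\in[0,1]$ and every possibly randomized estimator $T$,*
$$P^*\big(|T-\Theta|\ge c_0R\big)\ge\tfrac13,\qquad \sup_{\mathcal C_0(L_0)}P\big(|T-\Theta|\ge c_0\bar R\big)\ge\tfrac13 .$$

Thus the rate in Theorem 3.1 cannot be improved on any grid, even by someone who knows the model. Without (A.III), the optimal rate is $\bar R$. On regular grids this is still $n^{-1/4}$ when $\omega=0$. No time regularity of $\boldsymbol\gamma$ is needed for it, in contrast with the upper bounds of Liu (2026), which however also cover jumps.

The last result concerns observation times that may depend on the price.

**Theorem 3.6.** *Let $\omega=0$.*

*(a) Suppose the grid consists of finitely many stopping times, with mesh at most a known number $\rho\le1$. Then there is an estimator with mean squared error at most $C\rho^{1/2}$ over $\mathcal C_0(L)$.*

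*(b) For each integer $k\ge1$ there is, in the model $P^*$, a grid of randomized stopping times with mesh at most $1/k$ and with $R\le Ck^{-1/2}$ surely, on which every estimator satisfies $P^*(|T-\Theta|\ge c_0k^{-1/4})\ge1/4$.*

## 4 Study of specific sampling schemes

On a regular grid, (3) gives $R\asymp\bar R\asymp n^{-1/4}+\omega^{1/4}n^{-1/8}$. By (3) and Theorem 3.5, no grid with $n$ intervals gives a better order. Table 1 treats irregular grids without noise.

| Grid | $\rho(n)^{1/4}$ | $R$ | $\bar R$ |
|---|---|---|---|
| Poisson, intensity $n$ | $(\log n/n)^{1/4}$ | $n^{-1/4}$ | $n^{-1/4}$ |
| $\sqrt n$ equally spaced short bursts of $\sqrt n$ points | $n^{-1/8}$ | $n^{-1/4}$ | $n^{-1/4}$ |
| regular, with one pause of length $\ell\in[1/n,1/2]$ | $\ell^{1/4}$ | $n^{-1/4}+\ell^{3/2}$ | $n^{-1/4}+\ell$ |
| $t_i=(i/n)^{1/(1+\iota)}$, $0<\iota<2$ | $n^{-1/(4+4\iota)}$ | $n^{-1/4}$ | $n^{-1/4}$ |
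| the same, $\iota=2$ | $n^{-1/12}$ | $n^{-1/4}\sqrt{\log n}$ | $n^{-1/4}\sqrt{\log n}$ |
| the same, $\iota>2$ | $n^{-1/(4+4\iota)}$ | $n^{-3/(8+2\iota)}$ | $n^{-1/(2+\iota)}$ |

*Table 1: orders of magnitude of the error.*

In the first two rows, every interval of length $2n^{-1/2}$ contains at least $\sqrt n/2$ points. For Poisson times this holds with probability tending to one, by Chernoff's bound. Lemma 7.1(ii)–(iii) then gives $\rho_2=O(n^{-1/2})$ and $\rho_3=O(n^{-1/4})$, and (3) gives the lower bounds.

In the third row, the same lemma applies on each side of the pause. The cells of $\mathcal T_2$ and $\mathcal T_3$ therefore obey these bounds, except for the cell containing the pause, which is longer by at most $\ell$.

For the last three rows, say that a grid has type $(\nu,\iota)$ if each of its intervals has mass $\asymp1$ under $\nu t^\iota dt$. A window $(s,t]$ then has $N\asymp\nu(t-s)t^\iota$ intervals. For $N\ge32$, the term of (1) with $N/32<m\le N/16$ shows that $H\asymp N^2(t-s)^2$. By Lemma 7.1(i)–(ii), $\Phi_1$ therefore turns type $(\nu,\iota)$ into type $(\sqrt\nu,\iota/2)$. The $k$-th interval of a grid of type $(\nu,\iota)$ has length $\asymp\nu^{-1/(1+\iota)}k^{-\iota/(1+\iota)}$. Starting from type $(n,\iota)$ and summing gives the entries.

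## 5 Conclusions

We have found the optimal rate for the integrated volatility of volatility on every deterministic grid and at every noise level, both with and without semimartingale dynamics for $\boldsymbol\gamma$. In the former case the rate comes with a feasible central limit theorem that requires no regularity of the sampling scheme.

The results concern rates. We have not optimized the constants or studied finite-sample performance, and the order of magnitude of the noise is taken as known. The smallest asymptotic variance on a general grid is not determined here.

## 6 Appendix A: proofs

**Remark 6.1.** For the limit theorems we may assume that the model is in $\mathcal C_1(L)$ and has continuous coefficients. To see this, stop $b$, $\beta$ and the coefficients of $\boldsymbol\gamma$ when they become large. Then compose $\boldsymbol\gamma$, and afterwards $v$, with smooth bounded maps that equal the identity on large compact sets, keeping $v$ away from zero. The new model agrees with the old one with probability arbitrarily close to one.

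**Remark 6.2.** Let $E_t$ denote conditional expectation given $\mathcal F_t$ and the noise observed up to time $t$. We write $X=O_q(x)$ if $\|X\|_q\le Cx$ for every $q\ge2$. The constants $C$ and $c_0$ depend only on $q$, $L$, $d$ and the noise law. The symbol $\kappa$ denotes $\rho_2^{1/2}$ plus the moduli of continuity of $b$ and $\beta$ at lag $\rho_2$, in a sufficiently high $L^q$ norm. It is bounded over the classes, and tends to zero under (A.II).

We use Burkholder's inequality in the forms $\|\sum X_k\|_q^2\le C\sum\|X_k\|_q^2$, for martingale differences, and $\|\int\mathbf h\cdot dW\|_q^2\le C\int\|\mathbf h\|_q^2dt$.

### 6.1 Preliminary decomposition

Write $\pi(U)=\int U\,d\pi$, and put $e_I=\hat v_I-\pi_I(v)$ and $e_J=z_J-\pi_J(\gamma^2)$. Integration by parts gives
$$\widehat\Theta-\Theta=\sum_Jw_Je_J+\int_0^1G\,d\gamma^2. \tag{7}$$

Let $\mathbf a_m,\mathbf b_m\in\mathbb R^N$ be the coefficient vectors of $A_m,B_m$, and define
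$$f_k=\sum_m\theta_m(\mathbf a_{mk}\phi_m-\mathbf b_{mk}\psi_m),\qquad Q=\sum_m\theta_m(\mathbf a_m\mathbf a_m^\top-\mathbf b_m\mathbf b_m^\top). \tag{8}$$
The coefficients of $A_m$ and of $B_m$ sum to zero. So, for inputs $x_k=\pi_k(U)+e_k$, the statistic (4) equals
$$\sum_m\theta_m\Big[\Big(\int\phi_m\,dU\Big)^2-\Big(\int\psi_m\,dU\Big)^2\Big]+2\sum_ke_k\int f_k\,dU+\sum_{k,l}Q_{kl}e_ke_l. \tag{9}$$
At the first level, $U=p$ and $e_k$ is the noise. At the second, $U=v$ and $e_k=e_{I_k}$. The case $\omega=0$ at the first level is (9) with a single term, $\phi=1_I$, $\psi=0$, $\theta=1/|I|$, and no $e_k$.

For constant $\vartheta=(\sigma,\boldsymbol\gamma)$ we define frozen errors.

- $e_I^0(\sigma)$ is (9) with $U=\sigma W^1$ and the actual noise, minus $\sigma^2$.
- $e_J^0(\vartheta)$ is (9) with $U=\boldsymbol\gamma\cdot W$ and $e_k=e^0_{I_k}(\sigma)$, minus $|\boldsymbol\gamma|^2$.

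These are polynomials in $\vartheta$ of degree at most four. Their coefficients depend only on the Brownian increments and the noise inside the cell. Odd Gaussian moments vanish and the noise is centred and independent of $W$, so
$$E\Big[e_I^0(\sigma)\int f\,dW\Big]=0\quad\text{for all deterministic }f\in L^2. \tag{10}$$
If $s_J$ is the left end of $J$, then $\tau_J$ is $E[e_J^0(\vartheta)^2]$ evaluated at $\vartheta=\vartheta(s_J)$.

### 6.2 Step I. The local errors

**Lemma 6.3.** *Consider a cell $(s,s+\ell]$ of $\mathcal T_1$ in a model of $\mathcal C_0(L)$, or of $\mathcal T_2$ in a model of $\mathcal C_1(L)$. Uniformly in $L^{-1}\le\sigma^2\le L$ and $|\boldsymbol\gamma|\le L$:*

1. *$e^0(\vartheta)$ is centred, is $O_q(1)$, and has variance at least $c_0$;*
2. *$e=e^0(\vartheta(s))+O_q(\ell^{1/2})$ and $E_se=O_q(\kappa\ell^{1/2})$;*
3. *$|E[e_J^0(\vartheta)\int f\,dW]|\le C\ell^{1/2}\|f\|_{L^2(J)}$ for deterministic $f$.*

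*Proof.* We argue first at the first level and then at the second, where the first-level conclusions are available. Write
$$dU=\mu\,dt+dM,\quad dM=\mathbf h\cdot dW,\quad e_k=\bar e_k+r_k,\quad r_k=E_{u_{k-1}}e_k .$$
At the first level $r_k=0$, and at the second $r_k=O_q(\kappa|I_k|^{1/2})$. Put $\bar\lambda_m=\int(\phi_m^2+\psi_m^2)$. Lemma 7.2 is used throughout.

*The terms containing $r_k$.* Here $a=1$. Let $\ell_m$ be the total length of the intervals used by $A_m$, so that $\sum\ell_m\le\ell$. Applied to $(r_k)$, the contrasts $A_m,B_m$ are $O_q(\kappa(\ell_m/m)^{1/2})$. Applied to the full input, with or without $(r_k)$, they are $O_q((\bar\lambda_m+1/m)^{1/2})$. Removing $(r_k)$ therefore changes (9), in $L^q$, by at most
$$C\kappa\sum_m\theta_m\Big(\frac{\ell_m}m\Big)^{1/2}\Big(\bar\lambda_m+\frac1m\Big)^{1/2}\le C\kappa\ell^{1/2}\Big(\sum_m\frac{\theta_m^2\bar\lambda_m}m+\frac{\theta_m^2}{m^2}\Big)^{1/2}\le C\kappa\ell^{1/2}.$$

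*The drift.* We have $\int\phi\mu\,dt=O_q(\ell^{1/2}\|\phi\|_2)$. Hence the part of (9) that is quadratic in $\mu$ is $O_q(\ell)$. The part that is linear in $\mu$ equals
$$2\sum_m\theta_m\Big[\int\phi_m\mu\,dt\int\phi_m\,dM-\int\psi_m\mu\,dt\int\psi_m\,dM\Big]+2\int\mu(t)\sum_k\bar e_kf_k(t)\,dt .$$
Its $L^q$ norm is at most $C\ell^{1/2}\sup_t\|\mu(t)\|_{2q}$. It is conditionally centred if $\mu$ is replaced by $\mu(s)$. Applying the bound to $\mu-\mu(s)$ shows that its conditional mean is $O_q(\kappa\ell^{1/2})$.

*The martingale part.* For pairs $X=(M,\bar e)$ and $X'=(M',\bar e')$, set $\chi_k=E_{u_{k-1}}[\bar e_k\int_{I_k}f_k\,dM']$ and
$$\langle\!\langle\phi\rangle\!\rangle=\int\phi\,dM\int\phi\,dM'-\int\phi^2d[M,M'] .$$
Define the bilinear form
$$\Xi(X,X')=\sum_m\theta_m\big(\langle\!\langle\phi_m\rangle\!\rangle-\langle\!\langle\psi_m\rangle\!\rangle\big)+2\sum_k\Big(\bar e_k\int f_k\,dM'-\chi_k\Big)+\sum_{k\ne l}Q_{kl}\bar e_k\bar e_l' .$$
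With $|X|=\sup_t\|\mathbf h(t)\|_{2q}+a^{-1/2}\max_k\|\bar e_k\|_{2q}$, we claim that
$$E_s\Xi(X,X')=0,\qquad\|\Xi(X,X')\|_q\le C|X||X'|. \tag{11}$$
The first sum is bounded using $\sum\theta_m\bar\lambda_m\le C$. The second is twice
$$\sum_k\Big(\bar e_k\int_s^{u_k}f_k\,dM'-\chi_k\Big)+\int\sum_{k:\,u_k<t}\bar e_kf_k(t)\,dM'(t).$$
Both terms are martingales, and Burkholder's inequality bounds them by $C|X||X'|(a\sum\|f_k\|_2^2)^{1/2}$. For the third sum, separate $k<l$ from $k>l$ and apply Burkholder's inequality twice. This gives $C|X||X'|\,a\|Q\|_{\rm HS}$, and (11) follows.

Without $\mu$ and $(r_k)$, the expression (9) equals
$$\pi(|\mathbf h|^2)+\Xi(X,X)+2\sum_k\chi_k+\sum_kQ_{kk}\bar e_k^2 .$$
The last sum vanishes at the second level. At the first level it is centred and $O_q(1)$, because $\operatorname{tr}Q=0$ and the noise is i.i.d. It is also the same in $e$ and in $e^0$.

The $\chi_k$ vanish at the first level and in the frozen models, by independence and by (10). At the second level, $\bar e_k$ is within $O_q(|I_k|^{1/2})$ of $e_{I_k}^0(\sigma(u_{k-1}))$. Since $|f_k|\le C$, the integral $\int_{I_k}f_k\,dM$ is within $O_q(|I_k|)$ of $\boldsymbol\gamma(u_{k-1})\cdot\int_{I_k}f_k\,dW$. By (10), $\chi_k=O_q(|I_k|)$, so $\sum\chi_k=O_q(\ell)$.

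Let $X^0$ be the pair frozen at time $s$. The increments of $\sigma$, and in $\mathcal C_1(L)$ those of $\boldsymbol\gamma$, are $O_q(\ell^{1/2})$ within the cell. Thus $|X-X^0|\le C\ell^{1/2}$. Bilinearity and (11) now give part 2, and also part 1 except for the variance bound.

*The variance.* In the frozen model, the last term of (9) is uncorrelated with the other two. At the second level this follows from independence across the $I_k$ and from (10). The variance of that term is at least
$$2\sum_{k\ne l}Q_{kl}^2\operatorname{Var}(e_k)\operatorname{Var}(e_l)\ge c_0a^2/\Lambda .$$
By Lemma 7.2(iv) this suffices, except at the first level when $\theta_m\lambda_m\ge1/4$ for some $m$. In that case, the first term of (9) is uncorrelated with the rest and has variance
$$2\sigma^4\Big\|\sum_m\theta_m(\phi_m\otimes\phi_m-\psi_m\otimes\psi_m)\Big\|_2^2 .$$
As $0\le\psi_m\le\phi_m/\sqrt2$, each summand is at least $\theta_m\phi_m\otimes\phi_m/2$ pointwise. So the norm is at least $1/8$. If $\omega=0$, the variance is $2\sigma^4$.

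*Part 3.* The first term of (9) contributes zero by Gaussian symmetry, and the last by independence. In the middle term, independence leaves only
$$2\sum_kE\Big[e^0_{I_k}\int_{I_k}f_k\,\boldsymbol\gamma\cdot dW\int_{I_k}f\,dW\Big].$$
This is at most $C\sum_k|I_k|^{1/2}\|f\|_{L^2(I_k)}\le C\ell^{1/2}\|f\|_{L^2(J)}$ in absolute value. ∎

### 6.3 Step II. The quadrature error

Let $\ell_K$ be the total length of $K$ and its neighbours. By construction, $|K|/2\le w_K\le\ell_K$, and $|G|\le\ell_K$ on $K$. Also $\sum\ell_K^3\le CR^2$ and $\rho_3\le R^{2/3}$. Therefore
$$\sum_Jw_J^2\asymp R^2,\qquad\|G\|_2\le CR,\qquad\max_Jw_J\le3R^{4/3}. \tag{12}$$
Together with Lemma 6.3(1), this gives $V_n\asymp R^2$. By Lemma 6.3(2), the conditional means of the $e_J$ contribute to (7) at most
$$C\kappa\sum_Jw_J|J|^{1/2}\le C\kappa R. \tag{13}$$
Equations (7), (12), (13) and Burkholder's inequality prove the first bound of Theorem 3.5(a).

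For the limit theorem we also need that
$$G/R\to0\quad\text{weakly in }L^2[0,1]. \tag{14}$$
For $f\in C^2[0,1]$ we have $\int Gf'\,dt=\Pi(f)-\int f\,dt$. Replacing $\pi_K(f)$ by $f(\bar t_K)$ costs $O(\sum w_K|K|^2)=O(R^2)$. The sum $\sum w_Kf(\bar t_K)$ is the trapezoidal rule between the extreme nodes, with error $O(R^2)$, completed by two end rectangles, with error $O(\rho_3^2)=O(R^{4/3})$. Since $R\to0$ and $G/R$ is bounded in $L^2$, (14) follows.

In particular, $\int G\alpha\,dt=o(R)$ almost surely. Lemma 6.3(2) and (13) then yield
$$\widehat\Theta-\Theta=S_n+o_P(R),\qquad S_n=\sum_Jw_Je_J^0(\vartheta(s_J))+\int_0^1G\,\boldsymbol\xi\cdot dW .$$

### 6.4 Step III. Stable convergence

Fix $\delta>0$, and put $J$ in group $l$ if $s_J\in[l\delta,(l+1)\delta)$. On group $l$, replace $\vartheta$ and $\boldsymbol\xi$ by their values at time $l\delta$. This turns $S_n,V_n$ into $S_n^\delta,V_n^\delta$, with $V_n^\delta\ge c_0R^2$. By (12), orthogonality of martingale increments and continuity of the coefficients,
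$$\lim_{\delta\to0}\limsup_n\Big(\frac{\|S_n-S_n^\delta\|_2}R+\frac{\|V_n-V_n^\delta\|_1}{R^2}\Big)=0 .$$
It is therefore enough to treat $S_n^\delta/(V_n^\delta)^{1/2}$ for fixed $\delta$.

Let $\boldsymbol\eta_J$ be the coefficient vector of the polynomial $e_J^0$. The bounds of Lemma 6.3(1) and (3) on moments and correlations hold on a parameter set with non-empty interior, so they hold for $\boldsymbol\eta_J$. Collect in a vector $Z_n$, over all groups, the quantities
$$R^{-1}\sum_{J\text{ in group }l}w_J\boldsymbol\eta_J,\qquad R^{-1}\sum_{J\text{ in group }l}\int_JG\,dW .$$
Then $S_n^\delta/R$ is a linear form in $Z_n$ whose coefficients are $\mathcal F_1$-measurable and do not depend on $n$.

Adjoin to $Z_n$ finitely many fixed increments of $W$. The result is a sum over $J$ of independent centred vectors. Pass to a subsequence along which its covariance matrix converges. By Lemma 6.3(3), the covariances between the $\boldsymbol\eta$-components and the Wiener integrals are $O(\rho_2^{1/2})$. By (14), those between the $G$-integrals and the fixed increments tend to zero.

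The limit is Gaussian. Indeed, $\epsilon_n=\max w_J/R\to0$ by (12), and at most $C/\epsilon_n$ cells satisfy $\int_JG^2>\epsilon_nR^2$. Deleting $w_J\boldsymbol\eta_J/R$ on these cells removes a variance of at most $C\epsilon_n$. After this deletion their contribution is exactly Gaussian. The remaining cells satisfy Lyapunov's condition with fourth moments.

Thus $Z_n$ converges, jointly with any finite set of increments of $W$, to a Gaussian vector independent of $W$. This is stable convergence with respect to $\sigma(W)$. It extends to $\mathcal F_1$ by conditioning on $W$, since $Z_n$ is a function of $W$ and the independent noise.

Along the subsequence, $V_n^\delta/R^2$ converges to the conditional variance of the limit of $S_n^\delta/R$. Hence $S_n^\delta/(V_n^\delta)^{1/2}\to\mathcal N(0,1)$ stably. This limit does not depend on the subsequence, and Theorem 3.1 is proved. ∎

### 6.5 Proof of Proposition 3.3

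**Lemma 6.4.** *Let $U$ be an Itô process with bounded coefficients. Let $s_0\le\dots\le s_N$ be stopping times with $s_k-s_{k-1}\le\ell_k$, where the $\ell_k$ are deterministic and $\sum\ell_k\le2$. Put $U_k=U(s_k)$. Suppose $y_k$ is known at time $s_k$ and*
$$y_k-U_{k-1}=O_q(\ell_k^{1/2}),\qquad E_{s_{k-1}}(y_k-U_{k-1})=O_q(\ell_k). \tag{15}$$
*Then $\|\mathrm{TS}(y)-([U]_{s_N}-[U]_{s_0})\|_2\le C(\sum\ell_k^2)^{1/2}$.*

*Proof.* The case $N\le2$ is trivial. The $k$-th summand of (6) is affine in $y_k$. Replacing $y_k$ there by $U_{k-1}$, for each $k$, subtracts
$$2\sum_k(y_{k-1}-y_{k-2})(y_k-U_{k-1}).$$
By (15), this is a martingale of norm at most $C(\sum\ell_k^2)^{1/2}$ plus a term of norm at most $C\sum\ell_k^{3/2}\le C(\sum\ell_k^2)^{1/2}$. What remains can be rearranged as
$$\sum_{j=2}^{N-1}\big[(U_j-y_{j-1})^2-(U_{j-1}-y_{j-1})^2\big]+(U_1-y_1)^2-(U_{N-1}-y_{N-1})^2 .$$
By Itô's formula, the $j$-th bracket equals $[U]_{s_j}-[U]_{s_{j-1}}+2\int_{s_{j-1}}^{s_j}(U-y_{j-1})\,dU$. The sum of these integrals obeys the same two bounds. The two squares, and the quadratic variation over the first and last intervals, are $O_q(\max\ell_k)$. ∎

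The averages $\bar z_K$ satisfy (15) with $U=\gamma^2$ and $\ell_k=|K|$. This is immediate for $\pi_K(\gamma^2)$. By Lemma 6.3, the average of the selected $e_J$ has a martingale part $O_q(n_K^{-1/2})$. Its compensator is $O_q(n_K^{-1}\sum|J|^{1/2})=O_q((|K|/n_K)^{1/2})$. Since $n_K\ge1/|K|$, (15) follows.

The cells used for $\hat\xi^2(t)$ have mesh at most $h^2$ and total length between $h$ and $4h$. Lemma 6.4 and the continuity of $\boldsymbol\xi$ give $\sup_tE\big|\hat\xi^2(t)-|\boldsymbol\xi(t)|^2\big|\to0$. So the integrals in $\widehat V_n$ and $V_n$ differ by $o_P(R^2)$.

Next, $z_J-\bar z_K=e_J^0(\vartheta(s_J))+O_q(|K|^{1/2})$. The martingale $\sum w_J^2\big(e_J^0(\vartheta(s_J))^2-\tau_J\big)$ has variance at most $C\sum w_J^4=o(R^4)$. So the sums in $\widehat V_n$ and $V_n$ also differ by $o_P(R^2)$. ∎

### 6.6 Proof of Theorem 3.4

The first statement follows from Theorem 3.1 and Proposition 3.3.

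In the absence of jumps, the probability that some selected $z_J$ is truncated is at most $C\sum_Kn_K|K|^3\to0$, by the bound on twelfth moments. Each jump alters at most one $\hat v_I$. It therefore alters at most one truncated $z_J$, and by at most $2|K|^{-1/4}$.

Consequently $\widehat\Theta$, and the square root of the sum in $\widehat V_n$, change by $O_P(\rho_3^{7/4})$. This is $o_P(R)$, because $R\ge\rho_3^{3/2}$. Moreover, only $O_P(1)$ of the $\bar z_K$ change, each by $O_P(\rho_3^{3/4})$. By (15) with $q=4$, the largest difference between neighbouring $\bar z_K$ is $O_P(\rho_3^{1/4})$. Hence $\hat\xi^2$ changes by $O_P(\rho_3/h)=o_P(1)$, uniformly in $t$. ∎

### 6.7 Proof of Theorem 3.5

The first bound in (a) was proved in Step II. Each $J$ contains at least $1/|J|$ cells $I$, by Lemma 7.1(i). The argument given above for $\bar z_K$ therefore shows that the $\bar v_J$ satisfy (15) with $U=v$. It uses only the first level of Lemma 6.3, which holds in $\mathcal C_0(L)$. Lemma 6.4 gives the second bound.

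For (b), fix $\eta=1/100$. Fix also a smooth function $F:\mathbb R\to[1,3]$ with $F'>0$, with bounded derivatives, and with $F(x)=2+x$ for $|x|\le1/2$. For a continuous function $c:[0,1]\to[1,3]$, consider
$$U=\eta\int_0^\cdot\sqrt c\,dW^2,\qquad v=F(U),\qquad p=\int_0^\cdot\sqrt v\,dW^1. \tag{16}$$
Let $\mathbb Q_c$ be the law of the data. By Doob's inequality, $\Theta=\eta^2\int c$ outside an event of probability at most $12\eta^2$. The model $P^*$ is (16) with $c=F(\eta W^3)$. All these models lie in $\mathcal C_0(L_0)$, and $P^*$ lies in $\mathcal C_1(L_0)$, for an absolute constant $L_0$.

**Lemma 6.5.** *For every grid and every $\omega\in[0,1]$,*
$$\|\mathbb Q_c-\mathbb Q_{c'}\|_{\rm TV}\le C\Big(\sum_{J\in\mathcal T_2}\sup_J|c-c'|^2\Big)^{1/2}.$$

*Proof. Derivatives with respect to $v$.* Cut each $I\in\mathcal T_1$ into at most 30 pieces, using Lemma 7.1(ii) and (iv). If $\omega=0$, the pieces are the intervals themselves. For each piece $D=(s,t]$, reveal $p(t)-p(s)$ and the values $Y(t_i)-p(s)$ with $s<t_i<t$. The original data can be simulated from the resulting vector $\mathbf Y$, so it suffices to prove the bound for $\mathbf Y$.

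Write $\mathbf Y=\int\mathbf l\,dp+\text{noise}$, where $\mathbf l$ is a vector of indicator functions. Given $v$, the vector $\mathbf Y$ is centred Gaussian with covariance $\Sigma=\int v\,\mathbf l\mathbf l^\top dt+\Sigma_{\rm noise}$. The kernel $\Gamma(s,t)=\mathbf l(s)^\top\Sigma^{-1}\mathbf l(t)$ vanishes unless $s$ and $t$ lie in the same piece.

On a piece $D$, subtract the linear interpolation of $p$ from the interior coordinates. Then $S=\int_D\mathbf l\mathbf l^\top dt$ becomes $|D|\oplus\mathsf B$, where $\mathsf B$ is the covariance matrix of a Brownian bridge. In the notation of Lemma 7.1(iv), $0\le\mathsf B_{kl}\le\delta_k\wedge\delta_l$. Since $v\ge1$, the corresponding block $\Sigma_D$ dominates $|D|\oplus(\mathsf B+\omega^2\,{\rm Id})$. Hence
$$\iint_{D^2}\Gamma^2=\|S^{1/2}\Sigma_D^{-1}S^{1/2}\|_{\rm HS}^2\le1+\omega^{-4}\|\mathsf B\|_{\rm HS}^2\le65,$$
where the term in $\mathsf B$ is absent for a single interval. Thus $\iint_{I^2}\Gamma^2\le C$ for every $I$.

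Fix an event for $\mathbf Y$, and let $\Psi(v)$ be its conditional probability. Regard the first derivative $\Psi'$ as acting on functions $\phi(s)$, and the second derivative $\Psi''$ as acting on kernels $k(s,t)$. Put $\mathsf A(s)=\Sigma^{-1/2}\mathbf l(s)\mathbf l(s)^\top\Sigma^{-1/2}$, so that $\langle\mathsf A(s),\mathsf A(t)\rangle=\Gamma(s,t)^2$.

The covariance $\Sigma$ is affine in $v$. By the heat equation, the first and second derivatives of the Gaussian density, divided by the density, are
$$\tfrac12\Big\langle\int\phi\,\mathsf A,\ {\rm He}_2\Big\rangle,\qquad\tfrac14\Big\langle\iint k\,\mathsf A\otimes\mathsf A,\ {\rm He}_4\Big\rangle .$$
Here ${\rm He}_j$ is the Hermite tensor of order $j$ in the standard Gaussian vector $\Sigma^{-1/2}\mathbf Y$. It satisfies $E\langle\mathsf T,{\rm He}_j\rangle^2\le j!\,\|\mathsf T\|_{\rm HS}^2$ for every tensor $\mathsf T$. The Cauchy–Schwarz inequality and the bound on $\Gamma$ give
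$$|\Psi'[\phi]|^2\le C\sum_I\sup_I\phi^2,\qquad|\Psi''[k]|^2\le C\sum_{I,I'}\sup_{I\times I'}k^2. \tag{17}$$
By the chain rule, $\widetilde\Psi(U)=\Psi(F(U))$ also satisfies (17). The additional term $\Psi'[F''(U(t))\,k(t,t)]$ is controlled by the summands with $I=I'$.

*The derivative with respect to $c$.* Put $g=\eta^2(c'-c)$, and let $U$ have variance density $c_\theta=\eta^2c+\theta g$, $0\le\theta\le1$. The functional $\widetilde\Psi$ is a smooth function, with bounded derivatives, of the finitely many integrals $\int_{t_{i-1}}^{t_i}F(U)\,dt$. The Gaussian interpolation and integration by parts formulas therefore apply to it, through Riemann sums. The former reads
$$\frac d{d\theta}E\widetilde\Psi(U)=\frac12\int_0^1g(r)\,E\widetilde\Psi''\big[1_{[r,1]}\otimes1_{[r,1]}\big]\,dr .$$

Now cut each $J\in\mathcal T_2$ into at most 30 pieces $D$, each a union of cells $I$, again by Lemma 7.1. Put
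$$C_D=\int_Dc_\theta\asymp|D|,\qquad h_D(u)=C_D^{-1}\int_{D\cap[0,u]}c_\theta,\qquad \zeta_D=C_D^{-1/2}\int_DdU .$$
The $\zeta_D$ are independent standard normal variables. Integration by parts gives $E\,\mathcal H'[h_D]=C_D^{-1/2}E[\zeta_D\mathcal H]$ for smooth functionals $\mathcal H$ of $U$.

For $r\in D$, write $1_{[r,1]}=h_D+k_r$. Then $k_r$ vanishes outside $D$ and $|k_r|\le1$. For $u\in D=(s,t]$,
$$\int_D|k_r(u)|\,dr=(u-s)(1-h_D(u))+(t-u)h_D(u)\le C\operatorname{dist}(u,\partial D).$$
Integrating by parts in the directions $h_D$, we obtain
$$\begin{aligned}\frac d{d\theta}E\widetilde\Psi={}&\frac12E\Big[\widetilde\Psi\sum_D\frac{\int_Dg}{C_D}(\zeta_D^2-1)\Big]+E\widetilde\Psi'\Big[\sum_D\frac{\zeta_D}{\sqrt{C_D}}\int_Dg(r)k_r\,dr\Big]\\&+\frac12E\widetilde\Psi''\Big[\int_0^1 g(r)\,k_r\otimes k_r\,dr\Big].\end{aligned}$$
Let $g_D=\sup_D|g|$. By independence and (17), the squares of the three terms are at most constant multiples of
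$$\sum_Dg_D^2,\qquad\sum_D\frac{g_D^2}{|D|}\sum_{I_k\subset D}\delta_k^2,\qquad\sum_Dg_D^2\sum_{I_k,I_l\subset D}(\delta_k\wedge\delta_l)^2 .$$
By Lemma 7.1(iv), each of these is at most $C\sum_J\sup_Jg^2$. Integrate over $\theta$ and take the supremum over events. ∎

*The lower bound in $\mathcal C_0$.* Let $\epsilon>0$ be a small absolute constant. On each $J$, let $g$ be the tent function of height $\epsilon|J|/\bar R\le\epsilon$. Then $\sum_J\sup_Jg^2=\epsilon^2$ and $\int g=\epsilon\bar R/2$. By Lemma 6.5, the laws $\mathbb Q_2$ and $\mathbb Q_{2+g}$ are within $C\epsilon$ in total variation. Under one of them, $T$ therefore misses $\eta^2\int c$ by at least $\eta^2\epsilon\bar R/4$, with probability at least $(1-C\epsilon)/2$. After subtracting $12\eta^2$, this probability still exceeds $1/3$.

*The lower bound under $P^*$.* By Lemma 7.1(ii) and (v), each $K$ contains a window of $\mathcal T_2$ of length at least $|K|/12$ with at most $48/|K|$ cells. Let $g$ be a tent of height $\epsilon|K|^2/R$ on this window, for every $K$, and zero elsewhere. Then $0\le g\le\epsilon$, $g(0)=0$, and
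$$\sum_J\sup_Jg^2\le48\epsilon^2,\qquad\int g'^2\le48\epsilon^2,\qquad\int g\ge\epsilon R/24 .$$
For a path $w$, put $\Theta_w=\eta^2\int F(\eta w)$. With $r=\frac12\eta^3\int g$, define
$$\mathrm{err}(w)=\mathbb Q_{F(\eta w)}\big(|T-\Theta_w|\ge r\big).$$
If $\sup|\eta w|\le1/4$, then $\Theta_{w+g}-\Theta_w=2r$, and Lemma 6.5 gives $\mathrm{err}(w)+\mathrm{err}(w+g)\ge1-C\epsilon$. The path $W^3$ meets this condition with probability at least $1-16\eta^2$.

By the Cameron–Martin theorem and Pinsker's inequality, $E\,\mathrm{err}(W^3+g)\le E\,\mathrm{err}(W^3)+\|g'\|_2/2$. Consequently
$$P^*(|T-\Theta|\ge r)\ge\tfrac12(1-C\epsilon-16\eta^2)-12\eta^2\ge\tfrac13 .$$
Since $r\ge c_0R$, the proof is complete. ∎

### 6.8 Proof of Theorem 3.6

(a) Put $h=\sqrt\rho$. For $0\le k\le\lfloor1/h\rfloor$, let $s_k$ be the first observation time that is at least $kh$. Let $y_k$ be the sum of squared returns over $(s_{k-1},s_k]$, divided by $h$. If $\varphi(t)$ is the last observation time before $t$, Itô's formula gives
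$$hy_k=\int_{s_{k-1}}^{s_k}v\,dt+2\int_{s_{k-1}}^{s_k}(p-p\circ\varphi)\,dp .$$
Since $\varphi(t)\in[t-\rho,t]$, Doob's inequality gives $p(t)-p(\varphi(t))=O_q(h)$. Also $s_k\in[kh,kh+\rho]$. The last term is therefore a martingale increment $O_q(h^{3/2})$ plus a drift term $O_q(h^2)$.

The first term equals $\int_{s_{k-1}}^{s_{k-1}+h}v\,dt+O(h^2)$, where $v$ is held constant after time 1. Thus (15) holds with $U=v$ and $\ell_k=2h$. The final stretch that is left out has length at most $h$. Lemma 6.4 gives $\|\mathrm{TS}(y)-\Theta\|_2\le C\sqrt h$.

(b) The grid contains the points $j/k$, and each $j/k<1$ is followed by a burst of $k$ further points. Fix an integer $l_0$ and a number $0<\epsilon<k^{-2}$. Within a burst, starting from the current observation time $\tau$, inspect the trial times $\tau+\epsilon^{l_0}<\dots<\tau+\epsilon$ in order.

At a trial time $\tau+s$, compute $x=(p(\tau+s)-p(\tau))/\sqrt s$. Accept the trial with probability $\mathsf n_1(x)/(2\mathsf n_{v(\tau)}(x))$, where $\mathsf n_v$ is the $\mathcal N(0,v)$ density. This ratio is less than one because $1\le v\le3$. The next observation is the first accepted trial, or the last trial if none is accepted.

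These are randomized stopping times. Every interval of length $2/k$ contains at least $k$ of them. Lemma 7.1(ii)–(iii) gives $\rho_2\le C/k$, and hence $R\le\rho_3\le Ck^{-1/2}$.

Condition on $(W^2,W^3)$, so that $v$ is a fixed continuous function. Given the past at $\tau$, the $l_0$ normalized trial returns are centred Gaussian. As $\epsilon\to0$, their covariance matrix approaches $v(\tau)\,{\rm Id}$, uniformly in $\tau$. For this limiting covariance, each trial is accepted with probability $1/2$, and the accepted value is standard normal.

So each duration and return in a burst has a conditional law within $2^{-l_0}+o(1)$, in total variation, of one fixed law that involves neither $v$ nor the past. The return that closes the $j$-th period has a conditional law within $o(1)$ of $\mathcal N(0,\int_{j/k}^{(j+1)/k}v)$.

Sum these errors and integrate over $(W^2,W^3)$. Jointly with $\Theta$, the data are then within $k^22^{-l_0}+o(1)$ in total variation of a randomization of the prices on the regular grid $\{j/k\}$. Choose $l_0$, and then $\epsilon$, so that this distance is below $1/12$. On the regular grid $R\ge k^{-1/4}$ by (3), so Theorem 3.5(b) gives the claim. ∎

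## 7 Appendix B: some properties of the grids and of the local weights

**Lemma 7.1.** *Let $0<a\le1$, and consider a window with $N$ intervals and length $\ell$.*

*(i) If it is $a$-resolving, then $N\ell\ge6a$.*

*(ii) Every cell produced by $\Phi_a$ is a union of at most three non-resolving windows.*

*(iii) Suppose every subinterval $(t,t+h]$ of the window contains at least $k\ge1$ grid points, where $k$ is an integer and $kh\ge a$. If $\ell\ge17h$, the window is resolving.*

*(iv) A non-resolving window splits into at most ten pieces $D$. Each is a single interval or satisfies*
$$\sum_{I_k,I_l\subset D}(\delta_k\wedge\delta_l)^2\le64a^2,\qquad\sum_{I_k\subset D}\delta_k^2\le16a|D|,\qquad\text{where }\delta_k=\sup_{t\in I_k}\operatorname{dist}(t,\partial D).$$
*For $a=1$, single intervals also satisfy these bounds.*

*(v) For $a=1$, a non-resolving window contains a window of length at least $\ell/4$ with at most $16/\ell$ intervals.*

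*Proof.* (i) We have $H\le\ell^2\sum_mm^2\le N^2\ell^2/48$.

(ii) Take the core without its last interval, that last interval, and the appended remainder if there is one.

(iii) Choose a dyadic $m\in[k,2k)$. Then $u_{4m}\le u_0+8h$ and $u_{N-4m}\ge u_N-8h$. Hence $md_m\ge kh\ge a$.

(iv) Make the first four and the last four intervals separate pieces, and cut the rest at $u_{\lfloor N/2\rfloor}$. In either half, number the intervals from the nearer end of the window. If $4m<k\le8m$, then both the $k$-th interval and the cut point lie in $[u_{4m},u_{N-4m}]$. So $\delta_k\le d_m<a/m\le8a/k$. The double sum is at most
$$2\sum_kk\delta_k^2\le64\sum_mm^2d_m^2<64a^2 .$$
The single sum is at most $\int_0^\infty\min(|D|,8a/x)^2dx=16a|D|$. The assertion on single intervals is trivial.

(v) Choose a dyadic $m\in[2/\ell,4/\ell)$. If $8m<N$, then $d_m<1/m\le\ell/2$, so the first or the last $4m$ intervals cover at least $\ell/4$. If $8m\ge N$, the first and the last $\min(4m,N)$ intervals together cover the whole window. ∎

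We can now prove (3). Let a grid have mesh $\rho$ and $n$ intervals. Apply (ii) and (iii) with $k=\lceil\sqrt{a/\rho}\,\rceil$ and $h=k\rho$. This shows that $\Phi_a$ produces a mesh of at most $51(\rho+\sqrt{a\rho})$. By (i) and the Cauchy–Schwarz inequality, it produces at most $\min(n,\sqrt{n/a})$ cells. Iterate these two bounds, and use
$$(\#\mathcal T_3)^{-1}\le R\le\rho_3,\qquad(\#\mathcal T_2)^{-1/2}\le\bar R\le\rho_2^{1/2},$$
where $\#$ counts cells.

**Lemma 7.2.** *On every core, at either level, the following hold.*

*(i) $\phi_m^2\ge\psi_m^2$, $\lambda_m\ge d_m/2$ and $\sum\theta_m\lambda_m=1$. At the first level, $0\le\psi_m\le\phi_m/\sqrt2$.*

*(ii) $\sum(a\theta_m/m)^2\le4$ and $\sum\theta_m\bar\lambda_m\le C$, where $\bar\lambda_m=\int(\phi_m^2+\psi_m^2)$.*

*(iii) $a\sum\|f_k\|_2^2\le C$, $a\|Q\|_{\rm HS}\le C$ and $\operatorname{tr}Q=0$. At the second level, $Q_{kk}=0$ and $|f_k|\le C$.*

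*(iv) $\sum_{k\ne l}Q_{kl}^2\ge1/(2\Lambda)$. At the second level, $\Lambda\le21$. At the first level, either $\Lambda\le32a^2$, or $\theta_m\lambda_m\ge1/4$ for some $m$.*

*Proof.* (i) The function $\phi_m$ takes values in $[0,1]$. It equals one on $(u_{4m},u_{N-4m}]$ and vanishes outside $(u_{2m},u_{N-2m}]$.

At the first level, $\psi_m=(2m)^{-1/2}1_{I_{4m+1}}$, and $\phi_m=1$ on $I_{4m+1}$. At the second level, $\phi_m\pm\psi_m$ are the averages of $\pi_{k^*}([t,1])-\pi_k([t,1])$ over even and odd $k$. Both lie in $[0,1]$ and equal one on $(u_{4m},u_{N-4m}]$. This proves (i).

(ii) By (i), $\Lambda\ge H/4\ge a^2/4$. Hence $\sum(a\theta_m/m)^2=a^2/\Lambda\le4$. At the first level, $\bar\lambda_m\le3\lambda_m$. At the second, $\pi_k([t,1])$ is monotone in $k$, so the alternating sums give $|\psi_m|\le1/m$. Thus $\bar\lambda_m\le\lambda_m+2/m^2$, and $\sum\theta_m/m^2\le C$ by the first bound.

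(iii) We have $|\mathbf a_m|^2=|\mathbf b_m|^2=1/m$, and each index $k$ is used by at most two values of $m$. Therefore $\operatorname{tr}Q=0$ and
$$\sum_k\|f_k\|_2^2\le C\sum_m\frac{\theta_m^2\bar\lambda_m}m,\qquad\|Q\|_{\rm HS}^2\le C\sum_m\frac{\theta_m^2}{m^2}.$$
Now apply (ii). At the second level, $|\mathbf a_{mk}|=|\mathbf b_{mk}|\le1/(2m)$, which gives the remaining assertions.

(iv) For each $m$, there are $8m^2$ off-diagonal entries of $Q$ with modulus at least $\theta_m/(4m^2)$, and these entries are distinct for different $m$. At the first level, they pair an index from the left block of $A_m$ with one from the right block. At the second level, they pair indices of $A_m$ at which the products $\mathbf a_{mk}\mathbf b_{mk}$ have opposite signs. Summing their squares gives at least $\frac12\sum\theta_m^2/m^2=1/(2\Lambda)$.

For $m\ge4$ we have $\lambda_m\le u_{N-2m}-u_{2m}\le u_{N-1-m}-u_m$. The last quantity is $d_{m/4}$ for the core without its final interval, and that window is not resolving. Hence $\sum_{m\ge4}m^2\lambda_m^2\le16a^2$.

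At the second level, $\lambda_m\le1$ then gives $\Lambda\le21$. At the first level, if $\Lambda>32a^2$, the values $m=1,2$ account for more than half of $\Lambda$. One of them then has $\theta_m\lambda_m=m^2\lambda_m^2/\Lambda\ge1/4$. ∎
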